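\documentclass[12pt,aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Nonlinear gravitational waves in \textit{metric--affine} bumblebee gravity:\\
exact dispersion relation and black hole waveforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study gravitational waves in the full \textit{metric--affine} bumblebee theory, without expanding in the nonminimal coupling $\xi$. We first obtain, in closed form, the dispersion relation of all five degrees of freedom on an arbitrary source--free background. We then show that the two vector polarizations of the linear theory are obstructed when the vacuum is timelike and $\xi\neq0$. For the cubic potential, which has a bounded Hamiltonian in flat space, no smooth vector wave can enter an unexcited region. For the quadratic potential, a weak wave that does so destroys hyperbolicity wherever its field strength is not null. The tensor sector, on the other hand, can be solved completely in terms of general relativity. Timelike data with no bumblebee excitation never develop one while the solution is smooth, and every vacuum Einstein spacetime lifts to a global weak solution for timelike, null and spacelike vacua. This gives the waveform of a binary of bumblebee--neutral black holes to all post--Newtonian orders, including merger and ringdown. The signal has no dephasing with respect to general relativity. Apart from a constant delay and a rescaling of masses and distance, it depends on the background only through $\xi b_\perp^2$, where $\mathbf b_\perp$ is the projection of the vacuum vector on the sky. This parameter generates a breathing polarization locked to the plus mode.
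\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lorentz symmetry can be broken in a generally covariant theory if a tensor field acquires a vacuum value. The bumblebee model is the simplest example. It contains a vector $B_\mu$ with a Maxwell kinetic term, a potential that fixes its norm, and a coupling to the Ricci tensor \cite{KS,K04}. Delhom \textit{et al.} \cite{Delhom1,Delhom2} formulated the model with an independent connection. They showed that the connection is the Levi--Civita connection of a disformally related metric, and they noted that gravitational waves follow the cone of that metric.

Gravitational waves have been studied mostly in the \textit{metric} formulation and in perturbation theory. Known results include the graviton propagator \cite{Maluf}, the polarizations on a constant vacuum \cite{Liang,ZhuLi}, the decoupling of perturbations of a static black hole \cite{Liu}, and the vector radiation of orbiting matter \cite{AFmatter}. At the nonlinear level, a gradient bumblebee field of constant norm is known to generate solutions from Ricci--flat seeds \cite{Poulis,Ovcharenko,GuoFan}, and black holes have been found in a related \textit{metric--affine} model \cite{AFbh}. In flat space, the Hamiltonian is unbounded for the usual quadratic potential, but it is bounded for a cubic potential with a timelike vacuum \cite{Bluhm,ZLX,BPW}. Like other self--interacting vectors \cite{Coates,Barausse,Unluturk}, the flat--space bumblebee can lose hyperbolicity \cite{BPW}.

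The starting point of this paper is the work of Ara\'ujo Filho \cite{AF} on waves in the \textit{metric--affine} theory. It gives the graviton dispersion relation on a constant vacuum at first order in $\xi$, illustrative polarization tensors, and a quadrupole waveform for a binary black hole. A later preprint \cite{Palatini} addresses the graviton propagator and radiation in the same theory. We know that preprint only by its title, so we claim no novelty for any statement that is linear about the constant vacuum.

In this work we go beyond the linear theory, with three results that are new to our knowledge. The first is the complete dispersion relation on an arbitrary source--free background, Eq.~\eqref{disp}. The second is a pair of obstructions to vector radiation, which are caused by the nonminimal coupling and appear at arbitrarily small amplitude (Sec.~\ref{sec:pol}). The third is the waveform of a neutral binary black hole, Eq.~\eqref{strain}, which is exact in $\xi$ and in the orbital velocity. The local solution--generating map behind it is the one of Refs.~\cite{Poulis,Ovcharenko}. We add a proof that smooth evolution cannot leave this class of solutions in the timelike case, and a construction that continues the solutions through caustics.

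\section{The \textit{metric--affine} bumblebee model}

We use the signature $(-,+,+,+)$ and the action
\begin{equation}
S=\int\dd^4x\sqrt{-g}\left[\frac{1}{2\kappa^2}\left(g^{\mu\nu}+\xi B^\mu B^\nu\right)R_{\mu\nu}(\Gamma)-\frac14F^2-V(X)\right],
\label{action}
\end{equation}
where $F=\dd B$ and $X=B^\mu B_\mu$. Indices are moved with $g_{\mu\nu}$, which is also the metric seen by detectors and light. Since Ref.~\cite{AF} uses the opposite signature, its coupling equals our $-\xi$. We write $F\cdot f=F^{\mu\nu}f_{\mu\nu}$, $F^2=F\cdot F$ and $(p\wedge E)_{\mu\nu}=p_\mu E_\nu-p_\nu E_\mu$, and we define
\begin{equation}
\begin{gathered}
N=1+\xi X,\qquad D=3N-1,\qquad \epsilon=\xi/N,\qquad U=N^{-1/2}V,\\
E_\nu=B^\mu F_{\mu\nu},\qquad T^{\mu\nu}=F^{\mu\alpha}F^\nu{}_\alpha-\tfrac14g^{\mu\nu}F^2,\qquad T_{BB}=T(B,B),
\end{gathered}
\end{equation}
with $T(p,w)=T^{\mu\nu}p_\mu w_\nu$. Throughout, $N>1/3$. The potential is smooth, $V(X_0)=V'(X_0)=0$, and $X_0$ is an isolated critical point of $U$.

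Up to a projective transformation of $\Gamma$, the field equations are \cite{Delhom1}
\begin{align}
&R_{\mu\nu}-\tfrac12g_{\mu\nu}\left(g^{\alpha\beta}+\xi B^\alpha B^\beta\right)R_{\alpha\beta}+2\xi B_{(\mu}R_{\nu)\beta}B^\beta=\kappa^2\left(T_{\mu\nu}-Vg_{\mu\nu}+2V'B_\mu B_\nu\right),\label{o1}\\
&\nabla^{\Gamma}_\lambda\left[\sqrt{-g}\left(g^{\mu\nu}+\xi B^\mu B^\nu\right)\right]=0,\label{o2}\\
&\partial_\mu\left(\sqrt{-g}F^{\mu\nu}\right)=\sqrt{-g}\left(2V'B^\nu-\xi\kappa^{-2}R^{\nu\beta}B_\beta\right),\label{o3}
\end{align}
where $R_{\mu\nu}$ is the symmetric Ricci tensor of $\Gamma$. Equation \eqref{o2} makes $\Gamma$ the Levi--Civita connection of the metric $h$ given by \cite{Delhom1}
\begin{equation}
h^{\mu\nu}=N^{-1/2}\left(g^{\mu\nu}+\xi B^\mu B^\nu\right),\qquad g_{\mu\nu}=N^{-1/2}h_{\mu\nu}+\epsilon B_\mu B_\nu .
\label{map}
\end{equation}
It follows that $\sqrt{-h}=N^{1/2}\sqrt{-g}$ and $Y\equiv h^{\mu\nu}B_\mu B_\nu=XN^{1/2}$. Because $\dd Y/\dd X=D/(2N^{1/2})>0$, we can use $(h,B)$ as independent variables. The Lagrangian density becomes
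\begin{equation}
\frac{\sqrt{-h}}{2\kappa^2}R(h)+\mathcal L_B,\qquad \mathcal L_B=-\tfrac14\sqrt{-g}\,F^2-\sqrt{-h}\,U .
\label{EF}
\end{equation}

We shall need $\mathcal L_B$ to second order under $B\to B+p$ and $F\to F+f$ at fixed $h$. Let $s=B\cdot p$, and denote the new values of $X$ and $N$ by $\tilde X$ and $\tilde N$. The change of $Y$ is $2N^{1/2}s+N^{-1/2}(p^2+\xi s^2)$, and $\dd^2Y/\dd X^2=\xi(3N+1)/(4N^{3/2})$. Hence $\tilde X=X+X_1+X_2+\dots$, with
\begin{equation}
X_1=\frac{4Ns}{D},\qquad X_2=\frac2D\left[p^2+\frac{\xi(3N^2-8N+1)}{D^2}s^2\right].
\label{X12}
\end{equation}
The Maxwell term is conformally invariant. We may therefore multiply the new metric by $(\tilde N/N)^{1/2}$, which turns it into
\begin{equation}
g_{\mu\nu}+\epsilon\left(W_\mu W_\nu-B_\mu B_\nu\right),\qquad W=(N/\tilde N)^{1/4}(B+p)=B+w+w_2+\dots
\label{W}
\end{equation}
The first and second order parts of $W$ are
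\begin{equation}
w=p-\beta B,\qquad w_2=-\beta p+\left(\tfrac52\beta^2-\tfrac14\epsilon X_2\right)B,\qquad \beta=\frac{\xi s}{D}.
\label{w}
\end{equation}

At first order, $\delta\mathcal L_B/\sqrt{-g}=-\frac12F\cdot f+\epsilon T(B,p)-\sigma DX_1/(4N)$, where
\begin{equation}
\sigma=\frac1D\left(4N^{3/2}U'+\frac{\xi^2}{N}T_{BB}\right).
\label{sigma}
\end{equation}
A variation of $h$ at fixed $B_\mu$ produces the same term in $\sigma$, now with $X_1=-2N^{3/2}B^\mu B^\nu\delta h_{\mu\nu}/D$. The exact equations are then
\begin{align}
G^{\mu\nu}(h)&=\kappa^2\left(N^{-1}T^{\mu\nu}+\sigma B^\mu B^\nu-Uh^{\mu\nu}\right),\label{einstein}\\
\nabla_\mu F^{\mu\nu}&=\sigma B^\nu-\epsilon T^{\mu\nu}B_\mu .\label{maxwell}
\end{align}
Here $\nabla$ is the Levi--Civita derivative of $g$, and the indices of $G^{\mu\nu}(h)$ are raised with $h$. Equation \eqref{maxwell} agrees with Eq.~(30) of Ref.~\cite{Delhom1}.

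Since $B\cdot E=0$ and $T^{\mu\nu}B_\nu=F^{\mu\alpha}E_\alpha-\frac14F^2B^\mu$, the right--hand side of Eq.~\eqref{maxwell} is orthogonal to $E$. Together with $\dd F=0$, this gives
\begin{equation}
B_\mu\nabla_\nu T^{\mu\nu}=E_\alpha\nabla_\nu F^{\nu\alpha}=0 .
\label{nowork}
\end{equation}
The divergence of Eq.~\eqref{maxwell} therefore reduces to a transport law along the flow lines of $B^\mu$,
\begin{equation}
\nabla_\mu\left(\sigma B^\mu\right)=T^{\mu\nu}\nabla_\mu\left(\epsilon B_\nu\right).
\label{transport}
\end{equation}
We call a point \emph{unexcited} if $F=0$ and $X=X_0$ there, which implies $\sigma=0$. A solution is \emph{neutral} if all its points are unexcited.

\section{Characteristic analysis and dispersion relation}

\subsection{The quadratic Lagrangian}

Consider perturbations of an arbitrary smooth solution. Following the Stueckelberg treatment of Ref.~\cite{Barausse}, we write $\delta B=a+\dd\varphi$. The density $\mathcal L_B$ contains no derivatives of $h$, so the terms that couple $\delta h$ to $(a,\varphi)$ have at most one derivative. The principal symbol is thus block diagonal, and its gravitational block is that of Einstein's equations for $h$. The other block is the quadratic part of $\mathcal L_B$, evaluated on
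\begin{equation}
p=\varphi\,k,\qquad f=k\wedge a ,
\label{subs}
\end{equation}
where $k_\mu$ is the wave covector.

To expand the Maxwell term, introduce the matrix $\Lambda^\mu{}_\nu=\delta^\mu_\nu+\epsilon B^\mu w_\nu$, for which $\det\Lambda=1+\epsilon B\cdot w$. Using $\epsilon-\epsilon^2X=\xi/N^2$, the metric \eqref{W} is, through second order,
\begin{equation}
(\Lambda^{T}g\Lambda)_{\mu\nu}+\frac{\xi}{N^2}w_\mu w_\nu+2\epsilon B_{(\mu}w_{2\,\nu)} .
\end{equation}
The last two terms are already quadratic and contribute through $\frac12T^{\mu\nu}\delta g_{\mu\nu}$. The Maxwell density of a two--form $\mathcal F$ in the metric $\Lambda^Tg\Lambda$ equals $\det\Lambda$ times the density, in the metric $g$, of
\begin{equation}
\mathcal F-\frac{\epsilon}{1+\epsilon B\cdot w}\,w\wedge i_B\mathcal F ,\qquad (i_B\mathcal F)_\nu=B^\mu\mathcal F_{\mu\nu}.
\end{equation}
We set $\mathcal F=F+f$ and use $i_B(w\wedge f)=(B\cdot w)f-w\wedge i_Bf$. The quadratic part of $\mathcal L_B/\sqrt{-g}$ is then
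\begin{align}
L_2={}&-\tfrac14\left(f-\epsilon\,w\wedge E\right)^2-\tfrac{\epsilon}{2}F\cdot i_B(w\wedge f)+\frac{\xi}{2N^2}T(w,w)\nonumber\\
&+\epsilon T(B,w_2)-N^{1/2}\left(U'X_2+\tfrac12U''X_1^2\right).
\label{L2}
\end{align}

Now define $\hat a=a-\epsilon\varphi E$ and $\hat f=k\wedge\hat a$. Equations \eqref{w} and \eqref{subs} give $p\wedge f=0$ and
\begin{equation}
f-\epsilon\,w\wedge E=\hat f+\epsilon\beta\,B\wedge E,\qquad F\cdot i_B(w\wedge f)=-\beta\left(XF-B\wedge E\right)\cdot\big(\hat f+\epsilon\,p\wedge E\big).
\end{equation}
We also have $(B\wedge E)^2=2XE^2$ and $(XF-B\wedge E)\cdot(p\wedge E)=2XT(B,p)-2sT_{BB}$. The first two terms of Eq.~\eqref{L2} thus add up to
\begin{equation}
-\tfrac14\hat f^2+\tfrac12\epsilon\beta\,P\cdot\hat f-\tfrac12\epsilon^2\beta^2XE^2+\epsilon^2\beta\left[XT(B,p)-sT_{BB}\right],\qquad P=XF-2B\wedge E .
\end{equation}
The remaining three terms are
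\begin{align}
&\frac{\xi}{2N^2}\left[T(p,p)-2\beta T(B,p)+\beta^2T_{BB}\right]-\epsilon\beta T(B,p)+\tfrac52\epsilon\beta^2T_{BB}\nonumber\\
&\qquad-\frac{\sigma D}{4N}X_2-\frac{8N^{5/2}}{D^2}U''s^2 .
\end{align}
Adding the two expressions and inserting Eq.~\eqref{X12}, we obtain
\begin{equation}
L_2=-\tfrac12\left[k^2\hat a^2-(k\cdot\hat a)^2\right]+\varphi\,j\cdot\hat a-\tfrac12Z\varphi^2,
\label{L2final}
\end{equation}
where
\begin{align}
j^\nu&=\frac{\xi^2}{ND}(B\cdot k)\,k_\mu P^{\mu\nu},\label{j}\\
Z&=\frac{\sigma}{N}k^2-\frac{\xi}{N^2}T(k,k)+\frac{4\xi^2}{N^2D}(B\cdot k)\,T(B,k)+M(B\cdot k)^2,\label{Z}\\
M&=\frac1{D^2}\left\{16N^{5/2}U''+\frac{\xi\sigma}{N}(3N^2-8N+1)+\frac{\xi^3}{N^2}\left[(N-1)E^2+(N-3)T_{BB}\right]\right\}.\label{M}
\end{align}

\subsection{The modified dispersion relation}

We impose the harmonic gauge on $\delta h$ and add the gauge--fixing term $-\frac12(k\cdot\hat a)^2$ to Eq.~\eqref{L2final}. The $(\hat a,\varphi)$ block then has determinant proportional to $(k^2)^3(k^2Z-j^2)$, and the gravitational block gives $(h^{\mu\nu}k_\mu k_\nu)^{10}$. As in Einstein--Maxwell theory, two factors of $k^2$ and eight of $h^{\mu\nu}k_\mu k_\nu$ belong to gauge and gauge--violating modes. Removing them, we find that \emph{on every smooth source--free background, for any $V$ and $\xi$, the dispersion relation is}
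\begin{equation}
\boxed{\;\left[k^2+\xi(B\cdot k)^2\right]^2\;k^2\;\left[k^2Z(k)-j^2(k)\right]=0 .\;}
\label{disp}
\end{equation}

This polynomial has degree ten, as expected for five degrees of freedom. The two tensor modes share one cone and are never birefringent. One vector mode always moves on the light cone. The other mixes with the longitudinal mode through $j$. The tensor factor is unchanged by matter whose Lagrangian has no derivatives of $g$, because such matter does not alter the gravitational block.

\subsection{Limits and checks}

On a neutral background, and in particular on the vacuum $g=\eta$, $B=b$, Eq.~\eqref{disp} becomes
\begin{equation}
M_0\left[k^2+\xi(B\cdot k)^2\right]^2(k^2)^2(B\cdot k)^2=0,\qquad M_0=\frac{16N^2V''(X_0)}{D^2}.
\label{dispvac}
\end{equation}
If $V''(X_0)=0$, the longitudinal mode has no principal part on these backgrounds.

The tensor factor has the form $k^2+\xi(b\cdot k)^2$ in either signature, and it coincides with the \textit{metric} result of Ref.~\cite{Maluf}. The opposite sign in Eq.~(19) of Ref.~\cite{AF} arises because Eq.~(6) of that paper assigns to $h_{\mu\nu}$ the expression that Eq.~\eqref{map} gives for $h^{\mu\nu}$. Table~\ref{tab} compares the two analyses.

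Equations \eqref{j}--\eqref{M} admit three independent checks. First, for $\xi=0$ they give $j=0$ and $Z=2V'k^2+4V''(B\cdot k)^2$, the known effective metric of a self--interacting vector \cite{Coates,Barausse}. Second, for $B\cdot k=0$ one has $\delta(\nabla_\mu B_\nu)=N^{-1}\partial_\mu\partial_\nu\varphi$ at principal order. Equation \eqref{transport} then reproduces the first two terms of $Z$ directly.

Third, let $B$ and $k$ lie in a timelike two--plane, and let $F$ be an electric field $\mathcal E$ in that plane, with $\rho=\mathcal E^2/2$. The Maxwell term is then exactly $\frac12(\mathcal E+\delta\mathcal E)^2(N/\tilde N)^{1/2}$. Subtracting the total derivative $\mathcal E\,\delta\mathcal E$ and eliminating $\delta\mathcal E$ leaves the potential $\mathcal V(\tilde X)=N^{1/2}U(\tilde X)+\rho(\tilde N/N)^{1/2}$. By Eq.~\eqref{X12}, this requires
\begin{equation}
Z-\frac{j^2}{k^2}=\frac{4\mathcal V'}{D}\left[k^2+\frac{\xi(3N^2-8N+1)}{D^2}(B\cdot k)^2\right]+\frac{16N^2\mathcal V''}{D^2}(B\cdot k)^2 .
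\end{equation}
The general formulas give the same expression on substituting $T^{\mu\nu}=-\rho g^{\mu\nu}$ in the plane, $E^2=-2\rho X$ and $P=-XF$.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\hline\hline
 & Ref.~\cite{AF} & This work\\
\hline
Background & constant vacuum & any source--free solution\\
Coupling & first order in $\xi$ & exact\\
Modes & two tensor & all five\\
Binary waveform\quad & quadrupole order & all orders (neutral black holes)\\
Polarizations & illustrative tensors\quad & derived, Eq.~\eqref{pols}\\
\hline\hline
\end{tabular}
\caption{Scope of the linear analysis and of the present one.}
\label{tab}
\end{table}

\section{The polarization states}
\label{sec:pol}

On the constant vacuum, perturbations with $\delta X=0$ have $\sigma=0$ at first order. Equations \eqref{einstein} and \eqref{maxwell} then decouple into the linearized Einstein and Maxwell equations. The tensor modes are described in Sec.~\ref{sec:bbh}. A vector mode with $b\cdot k\neq0$ is a Maxwell wave in the gauge $b\cdot a=0$, with $\delta h=0$. It gives $\delta g_{\mu\nu}=2\epsilon b_{(\mu}a_{\nu)}$ and the curvature amplitude
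\begin{equation}
\delta R_{\mu\nu\rho\lambda}(g)=\frac{\epsilon}{2}\left[(k\wedge b)_{\mu\nu}(k\wedge a)_{\rho\lambda}+(k\wedge a)_{\mu\nu}(k\wedge b)_{\rho\lambda}\right].
\end{equation}
The linear theory thus predicts two observable polarizations in addition to the tensor ones, as in the \textit{metric} case \cite{Liang}. We now ask whether the nonlinear theory lets them reach a detector. In this section $\xi\neq0$ and $B$ is timelike. We denote the electric and magnetic fields in the rest frame of $B$ by $\boldsymbol{\mathcal E}$ and $\boldsymbol{\mathcal B}$, and we set $\rho=(\boldsymbol{\mathcal E}^2+\boldsymbol{\mathcal B}^2)/2$.

\subsection{Cubic potential}

Suppose that $U'\geq0$. This holds for $V=c_3(X-X_0)^3$ with $c_3>0$, which is the stable potential of Refs.~\cite{ZLX,BPW} in our signature. Indeed, with $N_0=1+\xi X_0$,
\begin{equation}
N^{3/2}U'=\tfrac12c_3(X-X_0)^2(5N+N_0)\geq0 .
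\end{equation}
Since $T_{BB}=|X|\rho$, Eq.~\eqref{sigma} implies
\begin{equation}
\sigma\geq\frac{\xi^2|X|}{ND}\,\rho\geq0 .
\label{lower}
\end{equation}

Take a smooth solution and a compact segment of a flow line of $B$. Every rest--frame component of $T^{\mu\nu}$ is bounded by $\rho$, and $\nabla(\epsilon B)$ and $\nabla\cdot B$ are bounded on the segment. Equations \eqref{transport} and \eqref{lower} then give, for constants $C_1$ and $C_2$,
\begin{equation}
|B\cdot\nabla\sigma|\leq C_1(\sigma+\rho)\leq C_2\,\sigma .
\end{equation}
By Gr\"onwall's inequality, if $\sigma$ vanishes at one point of the segment, it vanishes on all of it. So does $\rho$, by Eq.~\eqref{lower}.

We conclude that, \emph{for $U'\geq0$ and $\xi\neq0$, $F$ vanishes along every timelike flow line of a smooth solution that passes through an unexcited point.} No smooth solution describes a vector wave arriving in a previously unexcited region, however weak the wave is. For $\xi=0$ the bound \eqref{lower} is empty, and Maxwell waves do propagate with $X=X_0$ \cite{BPW}.

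\subsection{Quadratic potential}

Suppose now that $V''(X_0)\neq0$, with either sign. Consider a family of solutions that depends smoothly on an amplitude $\lambda$ and reduces to the constant timelike vacuum at $\lambda=0$. Write $F=\lambda F_1+\mathcal O(\lambda^2)$ and $T=\lambda^2T_1+\mathcal O(\lambda^3)$. Let $x$ be a point whose flow line passes through an unexcited point, at a distance bounded as $\lambda\to0$. Since $\nabla(\epsilon B)=\mathcal O(\lambda)$, integration of Eq.~\eqref{transport} gives
\begin{equation}
\sigma(x)=\mathcal O(\lambda^3).
\end{equation}
The term $T(k,k)$ in Eq.~\eqref{Z} therefore dominates the term $\sigma k^2$.

Fix a timelike covector $\nu$ to define the time direction. Take $k=e+\lambda z\,\nu$, where $e$ is a unit covector orthogonal to $B$ and $z$ is complex. Then $B\cdot k=\mathcal O(\lambda)$ and $j=\mathcal O(\lambda^2)$, so that
\begin{equation}
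k^2Z-j^2=\lambda^2\left[M_0(b\cdot\nu)^2z^2-\frac{\xi}{N_0^2}T_1(e,e)\right]+\mathcal O(\lambda^3),
\label{quartic}
\end{equation}
uniformly for bounded $z$.

The spatial stress is $T_{ij}=\rho\,\delta_{ij}-\mathcal E_i\mathcal E_j-\mathcal B_i\mathcal B_j$. Its restriction to a plane containing $\boldsymbol{\mathcal E}$ and $\boldsymbol{\mathcal B}$ is traceless. That restriction vanishes only if the two fields are orthogonal and of equal length, that is, only if the field is null. If $F_1(x)$ is not null, $T_1(e,e)$ takes both signs, and we can choose $e$ with $\xi M_0T_1(e,e)<0$. The bracket in Eq.~\eqref{quartic} then has two nonzero imaginary roots. By Hurwitz's theorem, the full polynomial has nearby nonreal roots for all small $\lambda\neq0$.

We conclude that, \emph{wherever $F_1$ is not null, the equations fail to be hyperbolic with respect to $\nu$ at all sufficiently small nonzero amplitudes.} In the rest frame of $b$, the growth rate at leading order in $\lambda$ is
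\begin{equation}
\mathrm{Im}\,\omega=|\mathbf k|\left|\frac{\xi\,T(e,e)}{N_0^2M_0X_0}\right|^{1/2},
\end{equation}
which is unbounded in $|\mathbf k|$. A single plane wave is null and escapes this argument. The sum of two nonzero null fields with different propagation directions is never null, so two crossing waves already trigger the effect.

Both obstructions use the vanishing of $\sigma$ ahead of the wave. They make no statement about regions with a pre--existing $\sigma\neq0$, where Eq.~\eqref{disp} supplies the test of hyperbolicity.

\section{Emission of gravitational waves}

For a neutral solution, Eq.~\eqref{einstein} says that $q\equiv N_0^{-1/2}h$ is Ricci flat. Locally $B=\dd\phi$, and Eq.~\eqref{map} becomes
\begin{equation}
g_{\mu\nu}=q_{\mu\nu}+\frac{\xi}{N_0}\,\partial_\mu\phi\,\partial_\nu\phi,\qquad q^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=c\equiv N_0X_0 .
\label{neutral}
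\end{equation}
Conversely, let $q$ be Ricci flat and let $\phi$ obey the second equation. Then $g$ is Lorentzian, $X=X_0$ and $g^{\mu\nu}+\xi B^\mu B^\nu=q^{\mu\nu}$, so we have a neutral solution. This is the map found in the \textit{metric} theory in Refs.~\cite{Poulis,Ovcharenko}. Two questions must be settled before it can be applied to a radiating system. The evolution might generate $F$ or $\sigma$, and a smooth $\phi$ need not exist globally.

\subsection{Neutral data remain neutral}
\label{sec:rigid}

Consider a smooth solution with $B$ timelike, and suppose that all points of a connected spacelike hypersurface $\Sigma$ are unexcited. Let $u$ be the future unit vector along $B$, and define
\begin{equation}
J^\mu=-T^{\mu\nu}u_\nu+\sigma^2u^\mu .
\end{equation}
This current is future causal. On compact sets, its flux density through the slices of a spacelike foliation is bounded above and below by positive multiples of $\rho+\sigma^2$. By Eq.~\eqref{nowork},
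\begin{equation}
\nabla_\mu J^\mu=-T^{\mu\nu}\nabla_\mu u_\nu+2\sigma\,u\cdot\nabla\sigma+\sigma^2\nabla\cdot u .
\end{equation}
Equation \eqref{transport} bounds $|u\cdot\nabla\sigma|$ by a multiple of $|\sigma|+\rho$. Since $\sigma$ is bounded on compact sets, $|\nabla\cdot J|\leq C_3(\rho+\sigma^2)$ there.

We integrate this inequality over the part of a past light cone that lies between $\Sigma$ and a later slice. The flux through the null boundary is outgoing, and $J=0$ on $\Sigma$. Gr\"onwall's inequality gives $J=0$, exactly as in the conservation theorem of Ref.~\cite{HE}, Sec.~4.3. Hence $F=0$ and $\sigma=0$, and Eq.~\eqref{sigma} gives $U'(X)=0$. Because $X$ is continuous and $X_0$ is an isolated critical point, $X=X_0$.

Therefore, \emph{a smooth timelike solution that is unexcited on $\Sigma$ is neutral in the whole domain of dependence of $\Sigma$.} No assumption on $V''(X_0)$ or on the strength of gravity is needed. The persistence of $X=X_0$ was known for the minimally coupled flat--space model \cite{Bluhm,BPW}.

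\subsection{Continuation through caustics}
\label{sec:weak}

The flow lines of a neutral solution are geodesics of $q$, and they can cross. This difficulty is familiar from aether theories with a Maxwell kinetic term \cite{JM}. In the \textit{metric--affine} theory the solution can nevertheless be continued.

Suppose that $\phi$ is only locally Lipschitz and obeys Eq.~\eqref{neutral} almost everywhere. Let $\Gamma$ be the smooth Levi--Civita connection of $q$. Then $F=\dd\dd\phi=0$ as a distribution, $R_{\mu\nu}(\Gamma)=0$, and $V=V'=0$ almost everywhere. Every term of Eqs.~\eqref{o1} and \eqref{o3} vanishes. The bracket in Eq.~\eqref{o2} equals the smooth density $N_0^{1/2}\sqrt{-q}\,q^{\mu\nu}$, which is covariantly constant. All three equations thus hold as distributions, and no product of distributions occurs. This argument relies on the independence of $\Gamma$.

It remains to construct $\phi$ on the whole spacetime $\mathcal M$. We adapt the pyramid construction used for implicit first--order equations \cite{DM}. Let $\phi_0$ be a smooth solution of Eq.~\eqref{neutral} near a closed set $K$. Using a cutoff, choose a smooth function $\psi$ on $\mathcal M$ that equals $\phi_0$ on an open set $O\supset K$.

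Fix $x\notin O$, with coordinates $y^\mu$ centered at $x$ in which $q(x)=\eta$. For large $L$, the twelve covectors
\begin{equation}
p_i=\pm\sqrt{L^2-c}\;\dd y^0\pm L\,\dd y^m,\qquad m=1,2,3,
\end{equation}
have norm $c$. They satisfy $\min_i\,(p_i-\dd\psi|_x)(y)\leq-2|y|$ for all $y$, where $|y|$ is the Euclidean norm. The method of characteristics gives smooth local solutions $\psi_i$ of Eq.~\eqref{neutral} with $\psi_i(x)=\psi(x)$ and $\dd\psi_i|_x=p_i$. On a ball of small radius $\delta$ that avoids $K$, Taylor's theorem gives $\min_i\psi_i-\psi\leq-|y|$. The function
\begin{equation}
\pi_x=\frac\delta2+\min_i\psi_i
\end{equation}
therefore exceeds $\psi$ at $x$ and lies below $\psi$ for $\delta/2<|y|\leq\delta$.

The open sets $\{\pi_x>\psi\}$ cover the closed set $\mathcal M\setminus O$. Exhaust $\mathcal M$ by compact shells, take each ball small enough to meet only neighboring shells, and retain finitely many balls for each shell. This gives a subcover whose balls form a locally finite family. Define $\phi$ at each point as the maximum of $\psi$ and of the retained $\pi_x$ whose balls contain that point.

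Near a point of $O$, the function $\psi$ is itself a solution. Near a point outside $O$, some $\pi_x$ exceeds $\psi$, so $\psi$ drops out of the maximum. In both cases $\phi$ is built locally from finitely many smooth solutions by taking maxima and minima. It is therefore locally Lipschitz, and almost everywhere its gradient equals that of one of these solutions. Finally, $\phi=\phi_0$ on $K$.

We have shown that \emph{every smooth Ricci--flat spacetime lifts to a global neutral weak solution, for any sign of $X_0$, which agrees on $K$ with any given smooth lift.} The continuation of $B$ is not unique, and $g$ is in general discontinuous outside $K$. The waveform derived next does not depend on the continuation.

\section{Gravitational radiation from a binary black hole}
\label{sec:bbh}

Let $q$ be an asymptotically flat vacuum solution of general relativity that describes a binary black hole, with arbitrary spins and eccentricity. We denote its masses, in geometric units, by $\hat m_I$. In inertial coordinates at rest with the source, with time $\tau$ and radius $\bar r$, write $q=\bar q+\gamma$. The radiative part of $\gamma$ is \cite{Blanchet}
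\begin{equation}
\gamma=\frac1{\bar r}\left[H_+\left(\theta^1\theta^1-\theta^2\theta^2\right)+H_\times\left(\theta^1\theta^2+\theta^2\theta^1\right)\right]+\mathcal O(\bar r^{-2}).
\label{GR}
\end{equation}
Here $\theta^1$ and $\theta^2$ are $\bar q$--orthonormal covectors that annihilate $\partial_\tau$ and $\partial_{\bar r}$. The functions $H_{+,\times}(\tau-\bar r;\hat m_I)$ are the exact waveforms of general relativity. The usual logarithmic term in the retarded time is constant at the detector, and we absorb it into the coalescence time.

Choose coordinates $(t,\mathbf x)$ in which the vacuum is $g=\eta$, $B^\mu=(b^0,\mathbf b)$, and the source is at rest at the origin. The detector is at rest at $\mathbf x=r\mathbf n$. We take the $z$ axis along $\mathbf n$ and the $x$ axis along the projection $\mathbf b_\perp$ of $\mathbf b$ on the sky. We set $b_\parallel=\mathbf b\cdot\mathbf n$ and
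\begin{equation}
A=1+\xi b_\perp^2,\qquad C=1+\xi|\mathbf b|^2,\qquad \zeta=\sqrt{C/N_0}.
\end{equation}
To keep all square roots and speeds positive we assume $|\xi|[(b^0)^2+|\mathbf b|^2]<1/2$, but we make no expansion in $\xi$.

Completing the square in $\bar q_{\mu\nu}=\eta_{\mu\nu}-\xi b_\mu b_\nu/N_0$ gives
\begin{equation}
\bar q=-\dd\tau^2+\left(\delta_{ij}-\frac{\xi b_ib_j}{C}\right)\dd x^i\dd x^j,\qquad \tau=\zeta\left(t-\frac{\xi b^0}{C}\,\mathbf b\cdot\mathbf x\right).
\end{equation}
At the detector, therefore, $\bar r=r\sqrt{A/C}$ and $\tau-\bar r=\zeta t_r$, where
\begin{equation}
t_r=t-\frac rv,\qquad v=\frac{C}{\sqrt{N_0A}+\xi b^0b_\parallel}.
\label{speed}
\end{equation}
The vectors $\partial_\tau$ and $\partial_{\bar r}$ span the $(t,z)$ plane. From $\bar q^{\mu\nu}=\eta^{\mu\nu}+\xi b^\mu b^\nu$ we may then take $\theta^1=\dd x/\sqrt A$ and $\theta^2=\dd y$.

Near the detector, over a finite observation time, $\gamma$ and its derivatives are $\mathcal O(1/r)$. The method of characteristics gives a smooth solution $\phi_0=b_\mu x^\mu+\delta\phi$ there, with $\delta\phi=\mathcal O(1/r)$. Section~\ref{sec:weak} extends it to the whole spacetime. For any such $\delta\phi$, Eq.~\eqref{neutral} gives
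\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\gamma_{\mu\nu}+2\partial_{(\mu}\!\left(\xi N_0^{-1}b_{\nu)}\,\delta\phi\right)+\mathcal O(r^{-2}).
\end{equation}
The term in $\delta\phi$ is a coordinate transformation. The radiative field has $\gamma_{0\mu}=0$, so the tidal tensor of the physical metric is $R_{0i0j}=-\frac12\ddot\gamma_{ij}$. The measured strain $\mathsf h_{ij}$ is thus $\gamma_{ij}$.

Finally, the vacuum Einstein equations have no scale, so $H(\zeta t_r;\hat m_I)=\zeta H(t_r;\hat m_I/\zeta)$ at fixed dimensionless spins and orbital shape. We define
\begin{equation}
m_I=\frac{\hat m_I}{\zeta},\qquad d=\frac{\bar r\sqrt A}{\zeta}=\frac{A\sqrt{N_0}}{C}\,r .
\end{equation}
\emph{The strain of a neutral binary black hole, at order $1/r$, is then}
\begin{equation}
\boxed{\;\mathsf h_{ij}=\frac1d\begin{pmatrix}A^{-1/2}H_+&H_\times&0\\ H_\times&-A^{1/2}H_+&0\\0&0&0\end{pmatrix},\qquad H_{+,\times}=H_{+,\times}(t_r;m_I).\;}
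\label{strain}
\end{equation}
It holds through inspiral, merger and ringdown, for timelike, null and spacelike $b^\mu$.

With $\mathsf h_+=(\mathsf h_{xx}-\mathsf h_{yy})/2$, $\mathsf h_\times=\mathsf h_{xy}$ and $\mathsf h_{\rm b}=(\mathsf h_{xx}+\mathsf h_{yy})/2$, the polarizations are
\begin{equation}
\mathsf h_+=\frac{1+A}{2\sqrt A}\,\frac{H_+}{d},\qquad \mathsf h_\times=\frac{H_\times}{d},\qquad \mathsf h_{\rm b}=-\frac{\xi b_\perp^2}{2+\xi b_\perp^2}\,\mathsf h_+ .
\label{pols}
\end{equation}
Relative to the line of sight, the vector and longitudinal components vanish. The breathing component is not an independent mode. It is the counterpart of the polarization mixing found in the linear \textit{metric} theory \cite{Liang}.

\subsection{Timelike configuration}

If the binary is at rest in the preferred frame, then $A=C=1$, $v=N_0^{-1/2}$ and $d=r\sqrt{N_0}$. The signal is exactly a waveform of general relativity. If the binary moves with velocity $\mathbf w$ through that frame, then $b_\perp^2=|X_0|w_\perp^2/(1-\mathbf w^2)$. The breathing amplitude is thus quadratic in the transverse velocity.

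\subsection{Spacelike configuration}

Let $b^0=0$, and let $\chi$ be the angle between $\mathbf b$ and $\mathbf n$. Then
\begin{equation}
A=1+\xi|\mathbf b|^2\sin^2\chi,\qquad v=\sqrt{N_0/A},\qquad d=rA/\sqrt{N_0}.
\end{equation}
Expanding $H(t-r/v)$ in $\xi$ produces the term $\frac12\xi|\mathbf b|^2r\cos^2\chi\,\dot H$. At quadrupole order this is the third--derivative term of Ref.~\cite{AF}, up to the sign discussed above. Equation \eqref{strain} resums it into a constant delay. It also replaces the common amplitude factor of Ref.~\cite{AF} by factors that differ along and across $\mathbf b_\perp$.

\section{Constraints from gravitational wave observations}

\subsection{Propagation bounds}

The tensor cone is the same for all sources, so Eq.~\eqref{speed} also applies to the tensor signal of neutron stars. At first order, $v-1=\frac12\xi(b^0-b_\parallel)^2$. The interval $-3\times10^{-15}\leq v-1\leq7\times10^{-16}$ from GW170817 and GRB~170817A \cite{GRB} gives
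\begin{equation}
-6\times10^{-15}\lesssim\xi\,(b^0-b_\parallel)^2\lesssim1.4\times10^{-15}.
\end{equation}
The size of this bound is the one found in Ref.~\cite{AF}. In the convention of that paper, however, the interval must be reflected: its $\xi b_0^2$ lies between $-1.4\times10^{-15}$ and $6\times10^{-15}$.

\subsection{Waveform consistency}

The masses, distance and coalescence time in Eq.~\eqref{strain} are fitted to the data. Consequently, no post--Newtonian phase coefficient, quasinormal frequency ratio or inspiral--ringdown consistency test of a neutral binary depends on $\xi$. Reference~\cite{AF} quotes phase sensitivities of order $10^{-20}$ and cautions that they may be absorbed into the coalescence time. We find that this degeneracy is exact, and neither higher orders nor the merger can break it.

The only parameter left in the waveform is $\xi b_\perp^2$. A limit $|\mathsf h_{\rm b}/\mathsf h_+|<\varepsilon\ll1$ implies $|\xi|b_\perp^2\lesssim2\varepsilon$. This test is far less sensitive than timing, but it covers the directions that timing misses. For spacelike $b^\mu$, the speed is exactly $v=1$ on the cone $b_\parallel=b^0$. On that cone $b_\perp^2=X_0$, so that $\mathsf h_{\rm b}/\mathsf h_+=-\xi X_0/(2+\xi X_0)$.

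\section{Conclusions}

We extended the analysis of gravitational waves in \textit{metric--affine} bumblebee gravity to the nonlinear theory. Equation \eqref{disp} gives the propagation of all five modes on any source--free background. For timelike vacua, the nonminimal coupling prevents smooth vector waves from entering an unexcited region when the potential is cubic with the stable sign. When the potential is quadratic, weak non--null vector waves in such a region destroy hyperbolicity. Neutral solutions produce no vector radiation, and for them the binary black hole waveform follows from that of general relativity through Eq.~\eqref{strain}.

These results have definite limits. The vector obstructions and the preservation of neutrality were proved only for timelike $B$. Beyond caustics we proved that a neutral continuation exists, but we did not exclude non--neutral weak continuations. Neutrality is also a condition on the initial data. Black holes with a bumblebee charge are not covered by Eq.~\eqref{strain}, and neither are material bodies, whose stress tensor sources $F$ \cite{Delhom1}. For such systems, Sec.~\ref{sec:pol} shows that a prediction of vector radiation from the linear theory has to be checked against the nonlinear equations.

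\section{Data Availability Statement}

This work is analytical. No data were generated or reanalyzed.

\end{document}
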